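\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf Strong solutions to the steady Navier--Stokes equations for a
compressible heat-conductive fluid with large forces and large temperature variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

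\begin{abstract}
We construct steady strong solutions for a viscous heat-conductive ideal gas at small
Mach number in a bounded domain of $\R^d$ ($d=2,3$), with no-slip walls, a variable wall
temperature and a nonnegative heat source. If the Prandtl number equals one, the forces,
the variation of the wall temperature and the heat source may all be arbitrarily large.
For other Prandtl numbers we need one explicit inequality, which is void for an isothermal
wall without heat source. The forces are only assumed to lie in $L^q$, $q>d$, and this
range is optimal. We also justify the low Mach number limit in the norm of the solution
space, and obtain the optimal rate $\epsilon^2$ at nondegenerate limits. The proof combines
an energy identity for the mass flux with the Leray--Schauder degree.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ ($d=2,3$) be a bounded domain of class $C^2$. In dimensionless
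variables, the steady motion of a viscous heat-conductive ideal gas in $\Omega$ obeys
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\dv(\varrho\bu)=0,\\[1mm]
\varrho\bu\cdot\nabla\bu+\epsilon^{-2}\nabla p=\dv\mathbb{S}(\nabla\bu)+\varrho\f+\g,\\[1mm]
c_V\varrho\bu\cdot\nabla\Theta+p\dv\bu=\kappa\Delta\Theta+\epsilon^2\Psi+Q .
\end{array}\right.
\end{equation}
The unknowns are the density $\varrho$, the velocity $\bu$ and the temperature $\Theta$.
The pressure is $p=\varrho\Theta$, and $\epsilon>0$ is the Mach number. The forces $\f,\g$
and the heat source $Q$ are given. With $D(\bu)=(\nabla\bu+\nabla\bu^t)/2$,
$$\mathbb{S}=2\mu D(\bu)+\lambda\dv\bu\,\mathbb{I},\qquad
\Psi=2\mu|D(\bu)|^2+\lambda(\dv\bu)^2 .$$
The coefficients are constants with $\mu,\kappa,c_V>0$ and $2\mu+d\lambda\ge0$.
We write $c_P=c_V+1$ and denote by $\PR=c_P\mu/\kappa$ the Prandtl number.
Writing $\av{\cdot}$ for the mean over $\Omega$, we prescribe
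\begin{equation}\label{bc}
\bu=0,\quad\Theta=\vartheta\quad\text{on }\partial\Omega,\qquad\av{\varrho}=1 .
\end{equation}

For small data, steady strong solutions of the compressible equations were constructed by
Valli \cite{Va} and Beir\~ao da Veiga \cite{BV}, among others. For large data there is a
theory of weak solutions under growth conditions on the constitutive laws; see Pokorn\'y
\cite{Po} for a prescribed wall temperature. Strong solutions with large forces and small
Mach number were found by Choe and Jin \cite{CJ} for isentropic flows. Dou, Jiang, Jiang and
Yang \cite{DJJY} obtained them for \eqref{NS} when $\f,\g\in H^2$, $\vartheta$ is constant
and $Q=0$, and pointed out that their splitting excludes a heat source. Axmann, Mucha and
Pokorn\'y \cite{AMP} treated a related model of a dense fluid with slip boundary conditions.
Huang, Wang and Wang \cite{HWW} allowed a variation of the wall temperature which is
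independent of $\epsilon$. In their theorem this variation is small, there is neither force
nor heat source, and the flow is driven by a small tangential velocity at the wall.

Our aim is to allow large forces together with large temperature variations. The limit
$\epsilon\to0$ is then no longer incompressible. It is the zero Mach number system
\begin{equation}\label{ZM}
\left\{\begin{array}{l}
\dv(\varrho_0U)=0,\qquad \varrho_0=p_0/T,\qquad p_0=\av{1/T}^{-1},\\[1mm]
\varrho_0U\cdot\nabla U+\nabla P=\dv\mathbb{S}(\nabla U)+\varrho_0\f+\g,\\[1mm]
c_P\varrho_0U\cdot\nabla T=\kappa\Delta T+Q,\\[1mm]
U=0,\quad T=\vartheta\quad\text{on }\partial\Omega,\qquad\av{P}=0 .
\end{array}\right.
\end{equation}
For the evolutionary equations this limit was justified, locally in time, by Alazard
\cite{Al}, and by Gu, Jiang, Ju and Ou \cite{GJJO} for insulated no-slip walls. The
evolutionary limit system has global weak solutions under certain relations between
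variable viscosity and conductivity coefficients; see \cite{Li,BGZ} and the references there.

Fix $q\in(d,\infty)$. We consider data
\begin{equation}\label{data}
\D=(\f,\g,Q,\vartheta)\in L^q\times L^q\times L^q\times W^{2,q},\qquad
T_-:=\min_{\partial\Omega}\vartheta>0 .
\end{equation}
A solution of \eqref{NS}, \eqref{bc} or of \eqref{ZM} is called \emph{strong} if the
velocity and temperature are in $W^{2,q}$, the density and pressure are in $W^{1,q}$, and the
density and temperature are positive on $\overline\Omega$. Let $\mathbf{L}$ be the set of
strong solutions $(\varrho_0,U,T,P)$ of \eqref{ZM}. We measure the thermal data by
$$\tau=\frac1{T_-}\Big(\max_{\partial\Omega}\vartheta+\frac{C_\Omega}{\kappa}\|Q\|_2\Big)\ge1,$$
where $C_\Omega$ is the constant of Lemma \ref{max}. Our main result is the following.

\begin{theorem}\label{thm1}
There is $c_0=c_0(\Omega)>0$ with the following property. Let the data satisfy \eqref{data}
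with $Q\ge0$, and assume one of the conditions
\begin{itemize}
\item[\rm(A)] $|\PR-1|\,(\tau-1)\,\tau^2\,\|(\f,\g)\|_2\le c_0\mu^2$;
\item[\rm(B)] $d=2$, $\partial\Omega\in C^3$, $\vartheta\equiv1$ and
$(\PR-\PR^{-1})^2(\tau-1)\,\tau\le c_0$.
\end{itemize}
Then for $0<\epsilon<\epsilon_0$ the problem \eqref{NS}, \eqref{bc} has a strong solution
$(\varrho^\epsilon,\bu^\epsilon,\Theta^\epsilon)$ such that, with
$P^\epsilon=\epsilon^{-2}(p^\epsilon-\av{p^\epsilon})$,
\begin{equation}\label{bound}
\|(\varrho^\epsilon,P^\epsilon)\|_{1,q}+\|(\bu^\epsilon,\Theta^\epsilon)\|_{2,q}
+\|(1/\varrho^\epsilon,1/\Theta^\epsilon)\|_\infty\le C .
\end{equation}
Here $\epsilon_0>0$ and $C$ depend only on $\Omega$, $q$, the coefficients and an upper bound
for $\|(\f,\g,Q)\|_q+\|\vartheta\|_{2,q}+1/T_-$. Moreover, $\mathbf L\ne\emptyset$ and
\begin{equation}\label{conv}
\lim_{\epsilon\to0}\ \inf_{\mathbf L}\Big(\|(\varrho^\epsilon-\varrho_0,P^\epsilon-P)\|_{1,q}
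+\|(\bu^\epsilon-U,\Theta^\epsilon-T)\|_{2,q}\Big)=0 .
\end{equation}
If also $\partial\Omega\in C^3$, $\f,\g,Q\in H^1$ and $\vartheta\in H^3$, then the solutions
lie in $H^2\times H^3\times H^3$, and \eqref{conv} holds with the norms of $H^2$ and $H^3$ in
place of those of $W^{1,q}$ and $W^{2,q}$.
\end{theorem}

\begin{remark}\rm
If $\PR=1$, then (A) always holds, so there is no smallness assumption on any of the data.
If $\vartheta\equiv1$ and $Q=0$, then $\tau=1$, so (A) holds for all $\PR$ and all forces, and
\eqref{ZM} reduces to the incompressible Navier--Stokes equations. This case gives the theorem
of \cite{DJJY} (see Remark \ref{mean}) with $H^2$ forces replaced by $H^1$ forces, and gives
strong solutions for $L^q$ forces. Condition (B) does not involve the forces.
\end{remark}

\begin{remark}\rm
We do not know whether Theorem \ref{thm1} holds for all data when $\PR\ne1$. Conditions (A)
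and (B) serve only to obtain Lemma \ref{barrier}, which concerns the limit system.
\end{remark}

Regard $\varrho_0$ in \eqref{ZM} as a function of $T$. We call an element of $\mathbf L$
\emph{nondegenerate} if the linearization of \eqref{ZM} at it, with zero boundary values, has
only the zero solution $(\dot U,\dot P,\dot T)\in W^{2,q}\times\bar W^{1,q}\times W^{2,q}$.
The next theorem requires neither (A), (B) nor a sign of $Q$.

\begin{theorem}\label{thm2}
Assume \eqref{data}, and let $(\varrho_0,U,T,P)\in\mathbf L$ be nondegenerate. For all small
$\epsilon$ there are strong solutions of \eqref{NS}, \eqref{bc} which converge to it in the
norms of \eqref{conv} and satisfy, with $C$ independent of $\epsilon$,
\begin{equation}\label{rate}
\|(\varrho^\epsilon-\varrho_0,\bu^\epsilon-U)\|_{1,q}+\|\Theta^\epsilon-T\|_{2,q}
+\|P^\epsilon-P\|_q\le C\epsilon^2 .
\end{equation}
\end{theorem}

Both this rate and the range of $q$ are optimal.

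\begin{theorem}\label{thm3}
Let $\vartheta\equiv1$ and $Q=0$.
\begin{itemize}
\item[\rm(i)] The solutions of Theorem \ref{thm1} satisfy
$\|\varrho^\epsilon-1\|_{1,q}+\|\Theta^\epsilon-1\|_{2,q}+\|\dv\bu^\epsilon\|_q\le C\epsilon^2$.
In general $\epsilon^2$ cannot be replaced by $o(\epsilon^2)$, either here or in \eqref{rate}.
\item[\rm(ii)] There is $\f\in L^d$ such that, for $\g=0$ and every $\epsilon>0$, the problem
\eqref{NS}, \eqref{bc} has no solution in $H^1\times H^2\times H^2$ whose density and
temperature lie between positive constants.
\end{itemize}
\end{theorem}

The proof has to overcome two difficulties. First, the usual energy estimate for \eqref{ZM}
does not close, because of the term $\int P\dv U$. We test the momentum equation with the
solenoidal mass flux $\m=\varrho_0U$ instead. Convection and viscosity then each produce a
term containing derivatives of $T$. By the energy equation, these terms cancel when $\PR=1$,
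up to a contribution of $Q$ which has the good sign. Under (B) we add a second test function,
built from the well-known modified velocity $p_0U-(\kappa/c_P)\nabla T$
(cf.\ \cite{Al,Li}) and a correction of its trace. A different correction of this trace is
used in \cite{GJJO}.

Second, the continuity equation loses a derivative, which obstructs the use of degree theory.
We solve the linearized problem for a transporting field which is merely $C^1$, and this makes
the nonlinear map compact. Related linear results are in \cite{BV}. The use of the effective
viscous flux follows Novotn\'y and Padula \cite{NP}, and a reduction involving harmonic
functions appears in \cite{PRS}.

Section 2 treats the limit problem and the linearized problem. The solutions are constructed
in Section 3. Section 4 contains the passage to the limit and the proofs of
Theorems \ref{thm2} and \ref{thm3}.

\medskip
{\it Notations:} $\|\cdot\|_s$ and $\|\cdot\|_{l,s}$ are the norms of $L^s(\Omega)$ and
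$W^{l,s}(\Omega)$, and $H^l=W^{l,2}$. A bar over a function space means zero mean. Integrals are
over $\Omega$ unless indicated otherwise, repeated indices are summed, $\n$ is the outer unit
normal, and $y(x)=\operatorname{dist}(x,\partial\Omega)$. We put $k=\kappa/c_P$ and
$\nu=2\mu+\lambda>0$, so that $\PR=\mu/k$.

\section{The limit problem and the linearized problem}

We work with two triples of spaces:
$$\text{(I)}\ \ (Y^-,Y,Y^+)=(L^q,W^{1,q},W^{2,q}),\qquad
\text{(II)}\ \ (Y^-,Y,Y^+)=(H^1,H^2,H^3).$$
In case (II) we assume $\partial\Omega\in C^3$. We use the following classical facts
(\cite[Chapters 8, 9]{GT}, \cite[Chapter I, Proposition 2.3]{Te}, \cite[Section IV.6]{Ga}).
The Laplacian is an isomorphism from $Y^+\cap H^1_0$ onto $Y^-$. For $(F,G)\in Y^-\times Y$,
the Stokes problem
\begin{equation}\label{St}
-\dv\mathbb S(\nabla\bv)+\nabla\pi=F,\qquad\dv\bv=G+c
\end{equation}
has a unique solution $(\bv,\pi,c)\in(Y^+\cap H_0^1)\times\bar Y\times\R$. Here $c=-\av G$, and
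\begin{equation}\label{Ste}
\|\bv\|_{Y^+}+\|\pi\|_Y\le C(\|F\|_{Y^-}+\|G\|_Y).
\end{equation}
In case (I) one also has
\begin{equation}\label{Stw}
\|\bv\|_{1,q}+\|\pi\|_q\le C(\|F\|_q+\|G\|_q).
\end{equation}

\subsection{Zero Mach number equations}

In this subsection $Q\ge0$. For a strong solution of \eqref{ZM} we set
$$\m=\varrho_0U,\qquad\bv=T\m=p_0U,\qquad E=\|\nabla\m\|_2 .$$
Then $\dv\m=0$, $\m$ vanishes on $\partial\Omega$, and for some $\Pi\in W^{1,q}$,
\begin{gather}
\m\cdot\nabla\bv-\mu\Delta\bv+\nabla\Pi=p_0(\varrho_0\f+\g),\label{mom}\\
\dv\bv=\m\cdot\nabla T=k\Delta T+Q/c_P .\label{heat}
\end{gather}

\begin{lemma}\label{max}
There is $C_\Omega>0$, depending only on $\Omega$, such that every strong solution of
\eqref{ZM} satisfies $T_-\le T\le\tau T_-$. Consequently $p_0\le\tau T_-$ and $\varrho_0\le\tau$.
\end{lemma}

\begin{proof}
When \eqref{heat} is tested with a truncation of $T$, the convective term vanishes. Testing
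with $(T_--T)_+$ gives $T\ge T_-$. For $l\ge\max_{\partial\Omega}\vartheta$, put $z=(T-l)_+$
and $\phi(l)=|\{T>l\}|$. Then $\kappa\|\nabla z\|_2^2\le\|Q\|_2\|z\|_6\,\phi(l)^{1/3}$.
By Sobolev's inequality,
$$\phi(l')\le\Big(\frac{C\|Q\|_2}{\kappa(l'-l)}\Big)^6\phi(l)^2\qquad(l'>l).$$
Stampacchia's iteration now gives $T\le\max_{\partial\Omega}\vartheta+C_\Omega\|Q\|_2/\kappa$.
\end{proof}

\begin{lemma}\label{ident}
Let $W=p_0\int(\varrho_0\f+\g)\cdot\m$. Every strong solution of \eqref{ZM} satisfies
\begin{align}
\mu\int T|\nabla\m|^2+\frac{\mu}{2\kappa}\int Q|\m|^2
&=W+(1-\PR)\int(T-T_-)(\m\cdot\nabla\m)\cdot\m,\label{id1}\\
k\int T|\nabla\m|^2+\frac1{2c_P}\int Q|\m|^2
&=W+k(1-\PR)\int\nabla\bv:\nabla\m .\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Put $I=\frac12\int|\m|^2\,\m\cdot\nabla T$ and $J=\frac12\int|\m|^2\Delta T$.
Integration by parts gives
\begin{align*}
\int(\m\cdot\nabla\bv)\cdot\m&=2I+\frac12\int T\,\m\cdot\nabla|\m|^2=I,\\
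\int\nabla\bv:\nabla\m&=\int T|\nabla\m|^2+\frac12\int\nabla T\cdot\nabla|\m|^2
=\int T|\nabla\m|^2-J .
\end{align*}
Testing \eqref{mom} with $\m$ and \eqref{heat} with $|\m|^2/2$, we therefore find
$$\mu\int T|\nabla\m|^2+I-\mu J=W,\qquad I=kJ+\frac1{2c_P}\int Q|\m|^2 .$$
Eliminating $J$ and using $I=-\int(T-T_-)(\m\cdot\nabla\m)\cdot\m$ gives \eqref{id1}.
Eliminating $I$ and using $J=\int T|\nabla\m|^2-\int\nabla\bv:\nabla\m$ gives \eqref{id2}.
\end{proof}

We connect $\D$ to trivial data by
$$\D_t=\big(t\f,\,t\g,\,tQ,\,(1-t)T_-+t\vartheta\big),\qquad0\le t\le1 .$$
These data have the same $T_-$ as $\D$, and their $\tau$ is at most that of $\D$.
Below, $\tau$ always refers to $\D$.

\begin{lemma}\label{barrier}
If $c_0=c_0(\Omega)$ is small enough and $\D$ satisfies {\rm(A)} or {\rm(B)}, then there is
$r>0$ such that no strong solution of \eqref{ZM} with data $\D_t$, $0\le t\le1$, has $E=r$.
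\end{lemma}

\begin{proof}
In this proof $C$ and $C_1$ depend only on $\Omega$.

\emph{Case} (A). By \eqref{id1}, Lemma \ref{max} and $H^1_0\hookrightarrow L^4$,
$$\mu E\le a+bE^2,\qquad a=C_1\tau^2\|(\f,\g)\|_2,\quad b=C_1|\PR-1|(\tau-1).$$
If $4C_1^2c_0<1$, then $4ab<\mu^2$. Hence there is $r>0$ with $\mu r>a+br^2$, and this
$r$ has the required property.

\emph{Case} (B). We bound $E$ independently of $t$ and of the solution; any larger number
then serves as $r$. Write $Q$ for $tQ$, and put
$$\theta=T-1,\qquad\delta=\tau-1,\qquad E_1=E+k,\qquad V=\|\nabla\bv\|_2 .$$
Then $0\le\theta\le\delta$, $\theta$ vanishes on $\partial\Omega$, and
$\|Q/c_P\|_2\le Ck\delta$. The letter $A$ denotes constants that may also depend on $\D$ and
the coefficients.

\emph{Step 1: Estimate of the temperature.}
Multiplying \eqref{heat} by $\Delta\theta$, we get
$$k\|\Delta\theta\|_2^2=-\int\partial_im_j\,\partial_i\theta\,\partial_j\theta
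-\frac1{c_P}\int Q\Delta\theta .$$
Since $\|\nabla\theta\|_4^2\le C\|\theta\|_\infty\|\theta\|_{2,2}$ and
$\|\theta\|_{2,2}\le C\|\Delta\theta\|_2$, this and \eqref{heat} give
\begin{equation}\label{B1}
k\|\theta\|_{2,2}+\|\m\cdot\nabla\theta\|_2\le C\delta E_1 .
\end{equation}

\emph{Step 2: Extension of the heat flux.}
Let $j=-k\,\partial\theta/\partial\n$ on $\partial\Omega$. Then $j\ge0$, and
$\int_{\partial\Omega}j=\int Q/c_P$ by \eqref{heat}. Thus
$$\|j\|_{L^1(\partial\Omega)}\le Ck\delta,\qquad\|j\|_{H^{1/2}(\partial\Omega)}\le C\delta E_1 .$$
On each boundary curve $\Gamma$, let $s$ be the arclength, $j_\Gamma$ the mean of $j$, and
$\psi$ the primitive of $j-j_\Gamma$ with zero mean. In the $C^2$ tubular coordinates $(s,y)$
near $\Gamma$ define
$$B(s,y)=\chi(y)\int_\R\psi(s+y\xi)\,\eta(\xi)\,d\xi ,$$
where $\eta$ is an even mollifier and $\chi$ is a fixed cut-off equal to $1$ near $0$.
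Extend $B$ by zero to $\Omega$. Moving the derivative onto the mollifier gives
$|\nabla B|\le C\|\psi\|_{L^\infty}/y\le Ck\delta/y$. Fourier series in $s$ give
$\|B\|_{2,2}\le C\|\psi\|_{H^{3/2}}\le C\delta E_1$. At $y=0$ we have $\partial_sB=j-j_\Gamma$
and $\partial_yB=0$. So $\nabla^\perp B=(j-j_\Gamma)\n$ on $\Gamma$, if $\Gamma$ is suitably oriented.

Since $\sum_\Gamma j_\Gamma|\Gamma|=\int Q/c_P$, there is $\bb_0\in H^1$ with
$\dv\bb_0=Q/c_P$, $\bb_0=j_\Gamma\n$ on each $\Gamma$, and $\|\bb_0\|_{1,2}\le Ck\delta$
(see \cite[Section III.3]{Ga}). The field $\bb=\bb_0+\nabla^\perp B$ has divergence $Q/c_P$
and trace $j\n=-k\nabla\theta$. By the inequalities of Hardy and Sobolev,
\begin{equation}\label{B2}
\|\bb\|_{1,2}\le C\delta E_1,\qquad\big\||\m|\,|\bb|\big\|_2\le Ck\delta E .
\end{equation}

\emph{Step 3: Estimate of the velocity.}
By \eqref{heat}, the field $\bv-k\nabla\theta-\bb$ is solenoidal and lies in $H^1_0$.
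We test \eqref{mom} with it. We have $\int(\m\cdot\nabla\bv)\cdot\bv=0$ and, by \eqref{B1},
$$\int(\m\cdot\nabla\bv)\cdot\nabla\theta
=\int(\m\cdot\nabla\theta)^2-\frac12\int(T^2-1)\,\partial_im_j\,\partial_jm_i\le C\delta\tau E_1^2 .$$
Together with \eqref{B1} and \eqref{B2}, this yields
$$\mu V^2\le C(\mu+k)\delta E_1V+Ck\delta\tau E_1^2+A(V+E_1).$$
Therefore $V\le C(1+\PR^{-1})(\delta\tau)^{1/2}E+A(1+E^{1/2})$. On the other hand,
\eqref{id2} gives $E\le|\PR-1|V+A$. Hence
$$E\le C\,|\PR-\PR^{-1}|\,(\delta\tau)^{1/2}E+A(1+E^{1/2}).$$
This bounds $E$ as soon as $Cc_0^{1/2}\le1/2$.
\end{proof}

\begin{lemma}\label{reg}
For every $r>0$, the strong solutions of \eqref{ZM} with data $\D_t$, $0\le t\le1$, and
$E\le r$ satisfy $\|(U,T)\|_{2,q}+\|P\|_{1,q}\le C$, with $C$ independent of $t$ and of the solution.
\end{lemma}

\begin{proof}
By Lemma \ref{max}, $\|T\|_\infty$ and $\|U\|_2$ are bounded. Suppose that $\|\m\|_s$ is
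bounded for some $s\in(d,q]$. Since $W^{2,s}$ embeds compactly in $C^1(\overline\Omega)$, for
every $\gamma>0$ we have
\begin{equation}\label{ehr}
\|z\|_{C^1}\le\gamma\|z\|_{2,s}+C_\gamma\|z\|_2 .
\end{equation}
Equation \eqref{heat} gives $\|T\|_{2,s}\le C(1+\|T\|_{C^1})$, so $\|T\|_{2,s}$ is bounded.
Next, $(U,P)$ solves \eqref{St} with $F=t\varrho_0\f+t\g-\m\cdot\nabla U$ and
$G=U\cdot\nabla T/T$. Thus $\|U\|_{2,s}+\|P\|_{1,s}\le C(1+\|U\|_{C^1})$, and these norms are
bounded by \eqref{ehr}. In particular $\|\m\|_\infty$ is bounded. We apply this argument
first with $s=\min(q,6)$ and then with $s=q$.
\end{proof}

\subsection{Linearized compressible equations}

Given a function $\beta$ and a vector field $\bw$ vanishing on $\partial\Omega$, we consider
\begin{equation}\label{lin}
-\dv\mathbb S(\nabla\bv)+\beta\nabla\pi=F,\qquad\dv\bv+\bw\cdot\nabla\pi=G+c .
\end{equation}
Put $\omega=\|\bw\|_{C^1}+\|\beta-1\|_\infty$ in case (I), and
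$\omega=\|\bw\|_{2,q}+\|\beta-1\|_{1,q}$ in case (II).

\begin{lemma}\label{linear}
There are $\omega_0,C>0$, depending only on $\Omega,q,\mu,\lambda$, such that for
$\omega\le\omega_0$ and $(F,G)\in Y^-\times Y$ the problem \eqref{lin} has a unique solution
$(\bv,\pi,c)\in(Y^+\cap H_0^1)\times\bar Y\times\R$, and
$$\|\bv\|_{Y^+}+\|\pi\|_Y+|c|\le C(\|F\|_{Y^-}+\|G\|_Y).$$
If $\omega\to0$ and $(F,G)$ converges in $Y^-\times Y$, then $(\bv,\pi)$ converges in
$Y^+\times Y$ to the solution of \eqref{St} with the limiting data.
\end{lemma}

\begin{proof}
\emph{Step 1: The transport equation.}
The flow $\Phi_t$ of $\nu\bw$ consists of $C^1$ diffeomorphisms of $\Omega$, and
$|\nabla\Phi_t|\le Ce^{C\omega|t|}$. In case (II) we also use
$$\partial_t\nabla^2\Phi_t=\nu\nabla\bw(\Phi_t)\nabla^2\Phi_t
+\nu\nabla^2\bw(\Phi_t)[\nabla\Phi_t,\nabla\Phi_t].$$
Gronwall's inequality gives $\|\nabla^2\Phi_t\|_q\le Ce^{C\omega|t|}$, first for $\bw$ smooth
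in $\Omega$ and then by approximation. Note that $H^1\hookrightarrow L^{2q/(q-2)}$, because
$q>d$. The chain rule and a change of variables thus show, in both cases, that
$z\mapsto z\circ\Phi_t$ has norm at most $Ce^{C\omega|t|}$ on $Y$ and on $L^2$. Therefore
$$Rz=\int_0^\infty e^{-t}\,z\circ\Phi_{-t}\,dt$$
defines an operator which is bounded on $Y$ and on $L^2$, uniformly for small $\omega$.

For $z\in Y$ we have, in $L^2$,
$-\partial_t(z\circ\Phi_{-t})=(\nu\bw\cdot\nabla z)\circ\Phi_{-t}=\nu\bw\cdot\nabla(z\circ\Phi_{-t})$.
Integration by parts in $t$ gives
\begin{equation}\label{res}
(I-R)z=R(\nu\bw\cdot\nabla z)=\nu\bw\cdot\nabla Rz .
\end{equation}
Hence, for $\pi,z\in Y$, the equation $\pi+\nu\bw\cdot\nabla\pi=z$ is equivalent to $\pi=Rz$. Also,
\begin{equation}\label{strong}
\|(I-R)z\|_Y\to0\quad\text{as }\omega\to0,\quad\text{for each }z\in Y .
\end{equation}
This follows from \eqref{res} for $z\in C^\infty(\overline\Omega)$, and by density in general.

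\emph{Step 2: Harmonic functions.}
If $z$ is harmonic in $\Omega$, then $y(x)|\nabla z(x)|$ is at most a constant times the mean of
$|z|$ over the ball of centre $x$ and radius $y(x)/2$. By the maximal theorem,
$\|y\nabla z\|_s\le C\|z\|_s$ for $1<s<\infty$. Moreover $|\bw|\le C\omega y$, since $\bw$
vanishes on $\partial\Omega$. Let $H\in Y$ be harmonic. In case (I),
$$\|\nabla(\bw\cdot\nabla H)\|_q\le C\omega(\|\nabla H\|_q+\|y\nabla^2H\|_q)\le C\omega\|H\|_Y .$$
In case (II),
$$\|\nabla^2(\bw\cdot\nabla H)\|_2\le
C\omega\big(\|\nabla H\|_{2q/(q-2)}+\|\nabla^2H\|_2+\|y\nabla^3H\|_2\big)\le C\omega\|H\|_Y .$$
The lower derivatives are bounded directly. So no derivative is lost, and \eqref{res} gives
\begin{equation}\label{harm}
\|(I-R)H\|_Y\le C\omega\|H\|_Y\qquad\text{for harmonic }H\in Y .
\end{equation}

\emph{Step 3: The case $\beta=1$.}
Denote by $\pi[F,G]$ the pressure in \eqref{St}. For any solution of \eqref{lin}, the function
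$h=\bw\cdot\nabla\pi=G+c-\dv\bv$ lies in $Y$. Thus solving \eqref{lin} amounts to finding
$h\in Y$ such that $\pi=\pi[F,G-h]$ satisfies $\bw\cdot\nabla\pi=h$.

Define a bounded operator on $Y$ by $\mathcal Hh=\nu h+\pi[0,-h]$. Taking the divergence of the
first equation in \eqref{St} shows that $\mathcal Hh$ is harmonic. Furthermore,
$\pi+\nu h=\pi[F,G]+\mathcal Hh$. By Step 1, $\bw\cdot\nabla\pi=h$ holds if and only if
$\pi=R(\pi+\nu h)$, that is,
$$\nu h-(I-R)\mathcal Hh=(I-R)\pi[F,G].$$
By \eqref{harm}, the operator $(I-R)\mathcal H$ has norm at most $C\omega$ on $Y$. For small
$\omega$ there is hence exactly one solution, and $\|h\|_Y\le C\|(I-R)\pi[F,G]\|_Y$.
All assertions now follow from \eqref{Ste} and \eqref{strong}.

\emph{Step 4: General $\beta$.}
In both cases $\|(\beta-1)\nabla\pi\|_{Y^-}\le C\omega\|\pi\|_Y$. We move this term to the
right-hand side and conclude by Step 3 and a Neumann series.
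\end{proof}

\section{Existence for the nonlinear problem}

We look for the pressure in the form $p=p_0e^{\epsilon^2\sigma}$ with $p_0$ constant. The
unknown $x=(\bu,\sigma,\Theta)$ will be considered in the spaces $Z\subset X\subset X_0$, where
\begin{align*}
Z&=(W^{2,q}\cap H_0^1)\times\bar W^{1,q}\times W^{2,q},\\
X&=\{x\in C^1(\overline\Omega)\times C(\overline\Omega)\times C^1(\overline\Omega):
\ \bu|_{\partial\Omega}=0,\ \av\sigma=0\},\\
X_0&=W_0^{1,q}\times\bar L^q\times C^1(\overline\Omega).
\end{align*}
The embedding $Z\subset X$ is compact. Let
$B_K=\{x\in X:\|x\|_X<K,\ \min\Theta>1/K\}$. For $x\in\overline{B_K}$ and $\epsilon\ge0$ set
$$\beta=e^{\epsilon^2\sigma},\quad p_0=\av{\beta/\Theta}^{-1},\quad p=p_0\beta,\quad
\varrho=p/\Theta,\quad\bw=\epsilon^2\bu/p_0 ,$$
so that $\av\varrho=1$. We first find $\hat\Theta\in W^{2,q}$ from
\begin{equation}\label{That}
-\kappa\Delta\hat\Theta=Q+\epsilon^2\Psi-c_V\varrho\bu\cdot\nabla\Theta-p\dv\bu,\qquad
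\hat\Theta=\vartheta\ \text{ on }\partial\Omega .
\end{equation}
We then let $(\hat\bu,\hat\pi,c)$ be the solution of \eqref{lin} with
\begin{equation}\label{FG}
F=\varrho\f+\g-\varrho\bu\cdot\nabla\bu\in L^q,\qquad G=\Theta^{-1}\bu\cdot\nabla\hat\Theta\in W^{1,q}.
\end{equation}
Case (I) of Lemma \ref{linear} applies for $0\le\epsilon\le\epsilon_1$, with some
$\epsilon_1=\epsilon_1(K)>0$. Define
$$\N(\epsilon,\D,x)=(\hat\bu,\hat\pi/p_0,\hat\Theta).$$

\begin{lemma}\label{map}
\begin{itemize}
\item[\rm(i)] Let $\epsilon_n\to\epsilon$ in $[0,\epsilon_1]$, $\D_n\rightharpoonup\D$ weakly,
and $x_n\in\overline{B_K}$. Then $\N(\epsilon_n,\D_n,x_n)$ is bounded in $Z$. If $x_n\to x$ in
$X$, it converges to $\N(\epsilon,\D,x)$ in $X$.
\item[\rm(ii)] A fixed point of $\N(\epsilon,\D,\cdot)$ gives a strong solution of
\eqref{NS}, \eqref{bc} if $\epsilon>0$, and of \eqref{ZM}, with $P=p_0\sigma$, if $\epsilon=0$.
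\item[\rm(iii)] The same formulas define $\N(0,\D,\cdot)$ as a $C^1$ map from
$\{x\in X_0:\min\Theta>0\}$ into $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The right-hand side of \eqref{That} is bounded in $L^q$. So $\hat\Theta_n$ is bounded in
$W^{2,q}$, and $(F_n,G_n)$ is bounded in $L^q\times W^{1,q}$. Lemma \ref{linear} gives the
bound in $Z$ and a bound for $c_n$. If $x_n\to x$, then $\beta_n$, $\bw_n$, $\varrho_n$ and
$p_n$ converge uniformly. Thus every weak limit point of $(\hat\bu_n,\hat\pi_n,c_n,\hat\Theta_n)$
solves the linear problems for $(\epsilon,\D,x)$. Uniqueness and the compact embedding give the claim.

(ii) At a fixed point $\bw\cdot\nabla\hat\pi=\bu\cdot\nabla\log p$. The second equation in
\eqref{lin} therefore reads $\dv(\varrho\bu)=c\varrho$, and integration gives $c=0$. For
$\epsilon>0$ we have $\beta\nabla\hat\pi=p\nabla\sigma=\epsilon^{-2}\nabla p$. For $\epsilon=0$
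we have $p\dv\bu=\varrho\bu\cdot\nabla\Theta$, which turns \eqref{That} into the energy
equation of \eqref{ZM}.

(iii) For $\epsilon=0$, \eqref{lin} is the fixed problem \eqref{St}. Since $W^{1,q}$ is an algebra
embedded in $L^\infty$, the right-hand side of \eqref{That}, and then $F$ and $G$, are $C^1$
functions of $x\in X_0$ with values in $L^q$, $L^q$ and $W^{1,q}$, respectively.
\end{proof}

By (i), the Leray--Schauder degree in $X$ is available. Besides homotopy invariance, we use
the index formula \cite[Chapter 2]{De}: if a compact $C^1$ map has derivative $L$ at a fixed
point and $I-L$ is injective, then the fixed point is isolated and its index is the degree
of $I-L$ on the unit ball, which is $\pm1$.

\begin{lemma}\label{degree}
Let $\D$ be as in Theorem \ref{thm1}. There are $K$ and an open set $\mathcal O\subset B_K$
such that $\N(0,\D,\cdot)$ has no fixed point on $\partial\mathcal O$ and
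$\deg(I-\N(0,\D,\cdot),\mathcal O,0)=1$.
\end{lemma}

\begin{proof}
The function $E(x)=\av{1/\Theta}^{-1}\|\nabla(\bu/\Theta)\|_2$ is continuous where
$\min\Theta>0$. Take $r$ from Lemma \ref{barrier}. By Lemmas \ref{max} and \ref{reg}, there is
$K$ such that $(U,P/p_0,T)\in B_K$ for all strong solutions of \eqref{ZM} with data $\D_t$ and
$E\le r$. Put $\mathcal O=\{x\in B_K:E(x)<r\}$. Then the compact homotopy $\N(0,\D_t,\cdot)$
has no fixed point on $\partial\mathcal O$.

For $t=0$, Lemma \ref{max} and \eqref{id1} show that the only fixed point is $(0,0,T_-)$.
The derivative there is $L(\dot\bu,\dot\sigma,\dot\Theta)=(0,0,z)$, where $z\in H^1_0$ solves
$\kappa\Delta z=T_-\dv\dot\bu$. Since $L^2=0$, the operator $I-sL$ is invertible for all
$s\in[0,1]$, and the index is $1$.
\end{proof}

\begin{lemma}\label{pert}
Let $\mathcal O\subset B_K$ be open. Suppose that $\N(0,\D,\cdot)$ has no fixed point on
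$\partial\mathcal O$ and that $\deg(I-\N(0,\D,\cdot),\mathcal O,0)\ne0$. Let $0<\epsilon_n\to0$
and $\D_n\rightharpoonup\D$. Then $\N(\epsilon_n,\D_n,\cdot)$ has a fixed point in $\mathcal O$
for all large $n$, and the corresponding solutions satisfy \eqref{bound} with $C$ independent of $n$.
\end{lemma}

\begin{proof}
Consider the compact homotopy $\N(s\epsilon_n,\D+s(\D_n-\D),\cdot)$, $0\le s\le1$. Suppose that it
has a fixed point on $\partial\mathcal O$ for infinitely many $n$. By Lemma \ref{map}(i), a
subsequence of these points converges to a fixed point of $\N(0,\D,\cdot)$ on
$\partial\mathcal O$, which is excluded. So the degree at $s=1$ is nonzero for large $n$.
The resulting fixed points are bounded in $Z$, and $\Theta>1/K$. Since
$\varrho=p_0\beta/\Theta$ and $\nabla P^\epsilon=p\nabla\sigma$, the bound \eqref{bound} follows.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem \ref{thm1}]
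Fix an upper bound for $\|(\f,\g,Q)\|_q+\|\vartheta\|_{2,q}+1/T_-$, and suppose that no pair
$\epsilon_0,C$ works. Then there are $\epsilon_n\to0$ and admissible data $\D_n$ obeying this
bound for which no strong solution satisfies \eqref{bound} with $C=n$. Along a subsequence,
all $\D_n$ satisfy the same one of (A), (B), $\D_n\rightharpoonup\D$, and
$\vartheta_n\to\vartheta$ uniformly. By weak lower semicontinuity of norms, $\D$ again satisfies
the hypotheses of the theorem. Lemmas \ref{degree} and \ref{pert} now give a contradiction.
\end{proof}

\section{Low Mach number limit}

\subsection{Convergence and higher regularity}

We complete the proof of Theorem \ref{thm1}. Fix $\D$, and take any strong solutions satisfying
\eqref{bound}. Put $\sigma^\epsilon=\epsilon^{-2}(\log p^\epsilon-\av{\log p^\epsilon})$, so that
$\nabla\sigma^\epsilon=\nabla P^\epsilon/p^\epsilon$. The points
$x^\epsilon=(\bu^\epsilon,\sigma^\epsilon,\Theta^\epsilon)$ are bounded in $Z$ and lie in a fixed
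$B_K$. For small $\epsilon$ they are fixed points of $\N(\epsilon,\D,\cdot)$, by uniqueness for
the linear problems. By Lemma \ref{map}, every sequence $\epsilon\to0$ has a subsequence along which
$x^\epsilon\to(U,P/p_0,T)$ in $X$, where $(\varrho_0,U,T,P)\in\mathbf L$.

Along this subsequence the right-hand side of \eqref{That} converges in $L^q$, so
$\Theta^\epsilon\to T$ in $W^{2,q}$. Then the pair $(F,G)$ in \eqref{FG} converges in
$L^q\times W^{1,q}$. Since $\omega=O(\epsilon^2)$, Lemma \ref{linear} shows that $x^\epsilon$
converges in $Z$. The formulas $\varrho=p_0\beta/\Theta$ and $\nabla P^\epsilon=p\nabla\sigma$
now give \eqref{conv}.

Assume in addition that $\partial\Omega\in C^3$, $\f,\g,Q\in H^1$ and $\vartheta\in H^3$. Recall
that $W^{1,q}$ and $H^2$ are algebras and that $W^{1,q}\cdot H^1\subset H^1$. By the convergence
in $Z$, the right-hand side of \eqref{That} lies and converges in $H^1$. Hence
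$\Theta^\epsilon\to T$ in $H^3$, and $(F,G)$ lies and converges in $H^1\times H^2$. By
\eqref{bound}, $\omega\le C\epsilon^2$ also in case (II). After decreasing $\epsilon_0$,
Lemma \ref{linear} provides a solution of \eqref{lin} in $H^3\times H^2$, which converges in
that space. It coincides with $(\bu^\epsilon,p_0\sigma^\epsilon)$, by uniqueness in case (I) with
the exponent $\min(q,6)$. The same two formulas give the convergence of $\varrho^\epsilon$ and
$P^\epsilon$ in $H^2$. Theorem \ref{thm1} is proved. \qed

\subsection{Rate of convergence}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\N_0=\N(0,\D,\cdot)$, let $x_*=(U,P/p_0,T)$ be the given fixed point, and let
$L=\N_0'(x_*)$. Suppose that $\dot x=L\dot x$ with $\dot x\in X_0$. Then $\dot x\in Z$ by
Lemma \ref{map}(iii), and $\dot\bu$, $\dot\Theta$ vanish on $\partial\Omega$. The variation of
$\dv\bu-\bu\cdot\nabla\Theta/\Theta=\varrho^{-1}\dv(\varrho\bu)$ in the direction $\dot x$ is a
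constant $\dot c$. So the variation of $\dv(\varrho\bu)$ is $\dot c\varrho_0$, and integration
gives $\dot c=0$. As in Lemma \ref{map}(ii), the variation of $(\bu,p_0\sigma,\Theta)$ then solves
the linearization of \eqref{ZM}. By nondegeneracy $\dot x=0$. Since $L$ is compact, $I-L$ is
invertible both on $X$ and on $X_0$.

Thus $x_*$ is isolated and has index $\pm1$. We apply Lemma \ref{pert}, with $\D_n=\D$, to a
small ball whose closure contains no other fixed point of $\N_0$. We obtain fixed points
$x^\epsilon$ for all small $\epsilon$, and $x^\epsilon\to x_*$ in $Z$ by Section 4.1.

Now compare $x^\epsilon=\N(\epsilon,\D,x^\epsilon)$ with $\N_0(x^\epsilon)$. The two values of
$p_0$, $p$ and $\varrho$ differ by $O(\epsilon^2)$ uniformly. So the two functions $\hat\Theta$
differ by $O(\epsilon^2)$ in $W^{2,q}$, and the two pairs $(F,G)$ differ by $O(\epsilon^2)$ in
$L^q$. The terms $(\beta-1)\nabla\hat\pi$ and $\bw\cdot\nabla\hat\pi$ are also $O(\epsilon^2)$ in
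$L^q$. By \eqref{Stw},
$$\|x^\epsilon-\N_0(x^\epsilon)\|_{X_0}\le C\epsilon^2 .$$
On the other hand, in $X_0$,
$$x^\epsilon-\N_0(x^\epsilon)=(I-L)(x^\epsilon-x_*)+o(\|x^\epsilon-x_*\|_{X_0}).$$
Hence $\|x^\epsilon-x_*\|_{X_0}\le C\epsilon^2$. Lemma \ref{map}(iii) then gives
$\|\N_0(x^\epsilon)-x_*\|_Z\le C\epsilon^2$, so that $\|\Theta^\epsilon-T\|_{2,q}\le C\epsilon^2$.
Finally $\|\beta-1\|_{1,q}+\|P^\epsilon-p_0\sigma^\epsilon\|_\infty\le C\epsilon^2$, and
\eqref{rate} follows.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) The continuity equation gives $p\dv\bu=\varrho\bu\cdot\nabla\Theta-\bu\cdot\nabla p$.
Hence $z^\epsilon=\epsilon^{-2}(\Theta^\epsilon-1)\in H_0^1$ solves
$$-\kappa\Delta z^\epsilon+c_P\varrho^\epsilon\bu^\epsilon\cdot\nabla z^\epsilon
=\Psi+\bu^\epsilon\cdot\nabla P^\epsilon .$$
By \eqref{bound}, the right-hand side is bounded in $L^q$. Testing with $z^\epsilon$ bounds
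$z^\epsilon$ in $H^1$. Elliptic regularity and \eqref{ehr} then bound it in $W^{2,q}$.
The other two estimates follow from
$$\av{p^\epsilon}=1+\epsilon^2\av{\varrho^\epsilon z^\epsilon},\qquad
\varrho^\epsilon=\frac{\av{p^\epsilon}+\epsilon^2P^\epsilon}{\Theta^\epsilon},\qquad
\dv\bu^\epsilon=-\bu^\epsilon\cdot\nabla\log\varrho^\epsilon .$$

For optimality, take a small solenoidal $U\in C_0^\infty(\Omega)$, $U\ne0$, and set $\f=0$,
$\g=U\cdot\nabla U-\mu\Delta U$. The energy equation of \eqref{ZM} forces $T=1$, and its
linearization forces $\dot T=0$. The standard energy argument for small incompressible flows
then shows that $(1,U,1,0)$ is the only element of $\mathbf L$ and is nondegenerate.
Therefore $z^\epsilon$ converges weakly in $W^{2,q}$ to the solution $z\in H_0^1$ of
$$-\kappa\Delta z+c_PU\cdot\nabla z=2\mu|D(U)|^2 .$$
Here $z\ge0$ and $z\not\equiv0$, so $\|\Theta^\epsilon-1\|_q$ is not $o(\epsilon^2)$.

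(ii) Let $\f=\nabla\phi$, where $\phi\in W^{1,d}$ is not essentially bounded, and suppose that
there is a solution in the stated class. The continuity equation gives
$\int\varrho\bu\cdot\nabla z=0$ for all $z\in H^1$. In particular $\int\varrho\f\cdot\bu=0$ and
$\int\varrho\dv\bu=-\int\varrho\bu\cdot\nabla\log\varrho=0$. Testing the momentum equation with
$\bu$ gives $\int p\dv\bu=\epsilon^2\int\Psi$. Testing the energy equation with $1-1/\Theta$
then gives
$$\kappa\int\frac{|\nabla\Theta|^2}{\Theta^2}+\epsilon^2\int\frac{\Psi}{\Theta}=0 .$$
Since $\Psi\ge0$, we get $\Theta=1$ and $\Psi=0$. As $\int\Psi\ge\mu\|\nabla\bu\|_2^2$, also
$\bu=0$. The momentum equation reduces to $\nabla\log\varrho=\epsilon^2\nabla\phi$. This is
impossible, because $\log\varrho$ is bounded.
\end{proof}

\begin{remark}\label{mean}\rm
In \cite{DJJY} the pressure is represented by $\epsilon^{-2}(\varrho^\epsilon+\Theta^\epsilon-2)$.
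By the proof of (i), this equals $P^\epsilon+\av{\varrho^\epsilon z^\epsilon}+O(\epsilon^2)$.
In the example above the constant tends to $\av z>0$. The convergence of the pressure stated in
\cite[Theorem 1.1]{DJJY} must therefore be understood modulo constants, which is why we
subtract the mean in $P^\epsilon$.
\end{remark}

\end{document}
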